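\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof for superlinear SPDEs on an interval]
{A short proof of global solvability and boundary regularity
for a superlinear SPDE driven by space-time white noise}
\author{Claude}
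\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kim proved global solvability in weighted Sobolev spaces, together with
weighted H\"older estimates, for
\[
du=(au_{xx}+bu_x+cu)\,dt+\xi|u|^{1+\lambda}\,dB_t,\qquad 0\le\lambda<1/2,
\]
on $(0,1)$, with random coefficients and zero boundary values. We derive their
theorem from the linear theory by a shorter route. Nonnegativity is obtained path
by path, without approximating the noise. Explosion is excluded by a single
inequality, which bounds a moment of $\sup|u|$ by a smaller power of itself.
Two hypotheses of the original theorem are not needed. In particular, for regular
initial data the solution is H\"older continuous of every order below $1/4$ in time
and below $1/2$ in space, whatever the value of $\lambda\in[0,1/2)$.
\end{abstract}

\subjclass[2020]{60H15, 35R60}
\keywords{Superlinear SPDE, space-time white noise, weighted Sobolev spaces,
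maximum principle, non-explosion}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{main}
du=\cL u\,dt+\xi|u|^{1+\lambda}\,dB_t,\quad t>0,\ x\in I=(0,1);\qquad u(0)=u_0\ge0,
\end{equation}
where $\cL u=au_{xx}+bu_x+cu$, $0\le\lambda<1/2$, and $B$ is a cylindrical Brownian
motion on $L_2(I)$. The functions $a,b,c,\xi$ are random and only measurable in
time. Han and Kim \cite{HK} showed that \eqref{main} has a unique global solution
in a weighted Sobolev space, and described its H\"older regularity and its decay at
the boundary. Our purpose is to prove this theorem more simply.

We first recall the earlier arguments. For $\cL=\partial_x^2$ and $\xi=1$, Mueller
proved long time existence when $\lambda<1/2$ \cite{M91} and explosion when
$\lambda>1/2$ \cite{M00}. Krylov \cite[Section 8]{K99} gave an analytic proof of
long time existence on the line. He regards $u^\lambda$ as an unbounded coefficient
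of a linear equation and controls it by the mass of $u$. Han and Kim follow this
plan; see \cite{CH,KR} for later work on other noises and operators. It requires a
solvability theory for noise coefficients in weighted Lebesgue spaces, which rests
on interpolation, and a matching weighted $L_1$ estimate. To get $u\ge0$ they
approximate the noise and the initial data, improve the regularity of the
approximate solutions, apply the stochastic maximum principle of \cite{K07}, and
pass to the limit. Approximation is also the classical route to nonnegativity
\cite{DP,Sh}.

Salins \cite{S} reached the critical exponent $\lambda=1/2$ for the heat equation
on a circle, and Salins and Zhang \cite{SZ} extended his method to Dirichlet
conditions. Salins observed that the quadratic variation of the mass bounds
$\iint h^2$, where $h$ is the noise coefficient, and that for $q>6$ the $q$th
moment of the supremum of a stochastic convolution is bounded by $\bE\iint|h|^q$.
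He combines these facts with a comparison principle and an analysis of the
successive times at which $\sup_x u$ doubles or halves. This uses the heat kernel
representation, which is not an It\^o integral when $\cL$ is random.

We borrow Salins's two observations. The proof then has three steps, in which $h$
is the truncated noise coefficient.
\begin{enumerate}
\item The solution is continuous, and $h$ vanishes on the open set $\{u<0\}$. A
deterministic energy estimate shows that this set is empty (Lemma \ref{positive}).
\item Since $u\ge0$, the integral $\iint h^2$ is bounded in probability, uniformly
in the truncation (Lemma \ref{energy}).
\item Stop when $\iint h^2$ reaches $S$, and let $Y$ be the supremum of $u$ up to
that time. For one choice of parameters the weight in the linear theory
disappears, and we get
\[
\bE Y^q\le N+N\,\bE\iint|h|^q\le N+NS\,\bE Y^{(1+\lambda)(q-2)}.
\]
As $\lambda<1/2$, the last exponent is less than $q$ when $q>6$ is close to $6$.
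Thus $\bE Y^q$ is bounded (Lemma \ref{noexplosion}).
\end{enumerate}
No unbounded coefficients, interpolation, approximation of the noise, stochastic
maximum or comparison principle, kernel estimates or doubling times are involved.
The conditions $\kappa>\lambda$ and $p>2\lambda\theta/(1-2\lambda)$ of \cite{HK}
drop out as well. We do not treat $\lambda=1/2$.

Beyond textbook analysis and stochastic calculus we quote three results: Lemma
\ref{spaces} and Theorem \ref{trace} on function spaces, and Theorem \ref{KK} on
linear equations with additive noise. They predate \cite{HK} and are taken as known
there too. Nothing proved in \cite{HK} is assumed.

As for notation, $\|\cdot\|_r$ is the norm of $L_r(I)$, $(\cdot,\cdot)$ is the
pairing on $I$, $\rho(x)=x\wedge(1-x)$, $r^\pm=(\pm r)\vee0$, and
$\inf\emptyset=\infty$. H\"older norms include the supremum norm. The letter $T$
denotes a finite constant and $\tau$ a stopping time with $\tau\le T$. Constants
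$N$ may change from line to line. They may depend on $T$, but never on $\tau$.

\section{Main result}

We work on a complete probability space with a filtration $(\cF_t)$ satisfying the
usual conditions, and write $\mathcal P$ for the predictable $\sigma$-field. Fix an
orthonormal basis $\eta=(\eta_k)$ of $L_2(I)$. Then $h\,dB_t$ stands for
$\sum_kh\eta_k\,dw^k_t$, where the $w^k$ are independent $(\cF_t)$-Wiener
processes.

Let $H^\gamma_p$ be the Bessel potential space on $\bR$, with norm
$\|(1-\Delta)^{\gamma/2}u\|_{L_p(\bR)}$. Fix a smooth function $\psi$ on $[0,1]$
comparable to $\rho$, and a nonnegative $\zeta\in C_c^\infty(0,\infty)$ that is
positive on $[1,e]$. For a distribution $u$ on $I$ let
$u_{[n]}(x)=\zeta(e^{-n}\psi(e^nx))\,u(e^nx)$, extended by zero to $\bR$. The space
$H^\gamma_{p,\theta}$ is defined by the norm
\[
\|u\|^p_{H^\gamma_{p,\theta}}=\sum_{n\in\bZ}e^{n\theta}\|u_{[n]}\|^p_{H^\gamma_p},
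\]
and $L_{p,\theta}=H^0_{p,\theta}$. Let $\bH^\gamma_{p,\theta}(\tau)$ be the space
of predictable $H^\gamma_{p,\theta}$-valued processes with finite norm
$(\bE\int_0^\tau\|u\|^p_{H^\gamma_{p,\theta}}dt)^{1/p}$. The $l_2$-valued spaces
$H^\gamma_{p,\theta}(l_2)$ and $\bH^\gamma_{p,\theta}(\tau,l_2)$ are defined in the
same way, starting from $L_p(\bR;l_2)$. Initial data are taken from
$U^\gamma_{p,\theta}=L_p(\Omega,\cF_0;H^{\gamma-2/p}_{p,\theta+2-p})$.

\begin{definition}
The space $\fH^\gamma_{p,\theta}(\tau)$ consists of those
$u\in\bH^\gamma_{p,\theta-p}(\tau)$ for which there are
$u_0\in U^\gamma_{p,\theta}$, $f\in\bH^{\gamma-2}_{p,\theta+p}(\tau)$ and
$g\in\bH^{\gamma-1}_{p,\theta}(\tau,l_2)$ such that, for each
$\phi\in C_c^\infty(I)$, almost surely
\[
(u(t),\phi)=(u_0,\phi)+\int_0^t(f,\phi)\,ds+\sum_k\int_0^t(g^k,\phi)\,dw^k_s,
\qquad t\le\tau.
\]
Its norm is the sum of the norms of $u,u_0,f,g$ in these four spaces. A process
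lies in $\fH^\gamma_{p,\theta,loc}(\infty)$ if it lies in
$\fH^\gamma_{p,\theta}(\tau_n)$ for some bounded stopping times
$\tau_n\uparrow\infty$. It solves \eqref{main} if $f=\cL u$ and
$g=\xi|u|^{1+\lambda}\eta$.
\end{definition}

\begin{lemma}[{\cite{K99w,L}; see also \cite[Section 2]{KimKim}}]\label{spaces}
Let $p>1$ and $\gamma,\theta\in\bR$.

(i) $\|u\|^p_{L_{p,\theta}}$ is comparable to $\int_I|u|^p\rho^{\theta-1}dx$, and
$\|u\|_{L_{p,\theta}}\le N\|u\|_{H^\gamma_{p,\theta}}$ if $\gamma\ge0$.

(ii) If $0<\nu<1$ and $\nu\le\gamma-1/p$, then
$|\psi^{\nu+\theta/p}u|_{C^\nu(I)}\le N\|u\|_{H^\gamma_{p,\theta}}$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 4.1]{K01}, \cite[Theorem 2.3]{KimKim}}]\label{trace}
If $\gamma,\theta\in\bR$, $p>2$ and $1/p<\alpha<\beta<1/2$, then
\[
\bE|\psi^{2\beta-1}u|^p_{C^{\alpha-1/p}([0,\tau];H^{\gamma-2\beta}_{p,\theta})}
\le N\|u\|^p_{\fH^\gamma_{p,\theta}(\tau)}.
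\]
\end{theorem}

Call a triple $(\kappa,p,\theta)$ \emph{admissible} if
\begin{equation}\label{adm}
0<\kappa<\frac12,\qquad p>\frac6{1-2\kappa},\qquad
0<\theta\le1+p\Big(\frac12+\kappa\Big).
\end{equation}
These conditions imply $\theta<p$. From now on $(\kappa,p,\theta)$ is admissible,
and we abbreviate
\[
\fH(\tau)=\fH^{1/2-\kappa}_{p,\theta}(\tau),\qquad U=U^{1/2-\kappa}_{p,\theta},
\qquad X=L_{p,\theta-p/2},\qquad\bX(\tau)=\bH^0_{p,\theta-p/2}(\tau).
\]
The H\"older estimates involve parameters in the range
\begin{equation}\label{range}
\frac1p<\alpha<\beta<\frac14-\frac\kappa2-\frac1{2p},\qquad
0\le\delta<\frac12-\kappa-2\beta-\frac1p.
\end{equation}
As in \cite{HK}, they hold for every element of $\fH(\tau)$.

\begin{corollary}\label{embed}
Let $u\in\fH(\tau)$. Under \eqref{range}, almost surely
\begin{equation}\label{holder}
\big|\psi^{-\frac12-\kappa-\frac1p+\frac\theta p-\delta}u\big|_{C^{\alpha-\frac1p}
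([0,\tau];\,C^{\frac12-\kappa-2\beta-\frac1p-\delta}(I))}<\infty.
\end{equation}
Moreover, $u$ is almost surely continuous on $[0,\tau]\times[0,1]$ and zero at
$x=0,1$, and
\begin{equation}\label{sup}
\bE\sup_{t\le\tau}\big(\|u(t)\|_\infty^p+\|u(t)\|_X^p\big)\le N\|u\|^p_{\fH(\tau)}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{spaces}(ii), with $\nu=\frac12-\kappa-2\beta-\frac1p-\delta$, to
$\psi^{2\beta-1}u(t)$ and to its time increments. By Theorem \ref{trace}, the $p$th
moment of the norm in \eqref{holder} is at most $N\|u\|^p_{\fH(\tau)}$. By
\eqref{adm} we can satisfy \eqref{range} with $\delta>0$, and the power of $\psi$
in \eqref{holder} is then negative. This gives the continuity, the boundary values
and the bound for $\|u\|_\infty$. Finally, since $2\beta<1/2-\kappa$, Lemma
\ref{spaces}(i) gives
\[
\|u\|_X\le N\|\psi^{-1/2}u\|_{L_{p,\theta}}
\le N\|\psi^{2\beta-1}u\|_{H^{1/2-\kappa-2\beta}_{p,\theta}},
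\]
and Theorem \ref{trace} applies again.
\end{proof}

The following hypothesis, which is that of \cite{HK}, is in force throughout.

\begin{assumption}\label{coeff}
The functions $a,b,c,\xi$ are $\mathcal P\times\mathcal B(I)$-measurable. For some
constants $\delta_0,K>0$ and all $(\omega,t)$,
\[
a\ge\delta_0,\qquad|a|_{C^2(I)}+|b|_{C^2(I)}+|c|_{C^2(I)}\le K,\qquad
\|\xi\|_\infty\le K.
\]
\end{assumption}

\begin{theorem}\label{mainthm}
Let $0\le\lambda<1/2$, let $(\kappa,p,\theta)$ satisfy \eqref{adm}, and let
$0\le u_0\in U^{1/2-\kappa}_{p,\theta}$. Then \eqref{main} has exactly one solution
$u$ in $\fH^{1/2-\kappa}_{p,\theta,loc}(\infty)$, and $u\ge0$. If
$\alpha,\beta,\delta$ satisfy \eqref{range}, then almost surely, for all
$T<\infty$,
\[
\big|\psi^{-\frac12-\kappa-\frac1p+\frac\theta p-\delta}u\big|_{C^{\alpha-\frac1p}
([0,T];\,C^{\frac12-\kappa-2\beta-\frac1p-\delta}(I))}<\infty.
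\]
\end{theorem}

The main theorem of \cite{HK} is the case in which, in addition, $\kappa>\lambda$
and $p>2\lambda\theta/(1-2\lambda)$.

\begin{remark}
We prove uniqueness among all continuous solutions, so $u$ is the same for every
admissible triple with $u_0\in U$. Suppose that $u_0\in U^{1/2-\kappa}_{p,1}$ for
all large $p$. Take $\theta=1$, $\delta=0$ and $p$ large, with $\alpha,\beta$ first
near the lower and then near the upper end of their range. For all small
$\varepsilon>0$ we obtain
\[
\psi^{-1/2-\kappa}u\in
C^{\frac14-\frac\kappa2-\varepsilon,\ \frac12-\kappa-\varepsilon}_{t,x}
([0,T]\times I)\quad\text{a.s.}
\]
Here $\kappa$ may be any number in $(0,1/2)$, whereas \cite{HK} needs
$\kappa>\lambda$.
\end{remark}

\section{Auxiliary results}

This section deals with the linear equation
\begin{equation}\label{lin}
du=\cL u\,dt+h\,dB_t,\quad t\le\tau;\qquad u(0)=u_0.
\end{equation}
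We start from a special case of a theorem of Kim and Krylov.

\begin{theorem}[{\cite[Theorem 2.14]{KK}}]\label{KK}
Let $0<\gamma<1/2$, $p\ge2$ and $0<\theta<p$. For $u_0\in U^\gamma_{p,\theta}$ and
$g\in\bH^{\gamma-1}_{p,\theta}(\tau,l_2)$, the problem
$du=\cL u\,dt+\sum_kg^k\,dw^k_t$, $u(0)=u_0$, has exactly one solution in
$\fH^\gamma_{p,\theta}(\tau)$. With $N=N(\gamma,p,\theta,\delta_0,K,T)$,
\[
\|u\|_{\fH^\gamma_{p,\theta}(\tau)}\le
N\big(\|u_0\|_{U^\gamma_{p,\theta}}+\|g\|_{\bH^{\gamma-1}_{p,\theta}(\tau,l_2)}\big).
\]
\end{theorem}

White noise enters through the simplest case of a computation from
\cite[Section 8]{K99}, which \cite{HK} carries out with weights.

\begin{lemma}\label{linear}
For $u_0\in U$ and $h\in\bX(\tau)$, equation \eqref{lin} has exactly one solution
in $\fH(\tau)$, and
\begin{equation}\label{linest}
\bE\sup_{t\le\tau}\big(\|u(t)\|_\infty^p+\|u(t)\|_X^p\big)
\le N\|u_0\|_U^p+N\,\bE\int_0^\tau\|h\|_X^p\,dt.
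\end{equation}
\end{lemma}

\begin{proof}
The symbol of $(1-\Delta)^{-(1/2+\kappa)/2}$ is square integrable, so this operator
is convolution with some $J\in L_2(\bR)$. For each $n$ the functions
$e^{n/2}\eta_k(e^n\cdot)$, extended by zero, are orthonormal in $L_2(\bR)$.
Bessel's inequality gives, almost everywhere,
\[
\sum_k\big|J*(h\eta_k)_{[n]}\big|^2\le e^{-n}\,J^2*h_{[n]}^2.
\]
Raise this to the power $p/2$, integrate, and use Young's convolution inequality.
Multiplying by $e^{n\theta}$ and summing over $n$, we get
$\|h\eta\|_{H^{-1/2-\kappa}_{p,\theta}(l_2)}\le\|J\|_{L_2(\bR)}\|h\|_X$.
Now apply Theorem \ref{KK} and \eqref{sup}.
\end{proof}

The formal adjoint of $\cL$ is
\[
\cL^*\phi=a\phi''-\bar b\phi'+\bar c\phi,\qquad
\bar b=b-2a_x,\quad\bar c=c-b_x+a_{xx},
\]
and its coefficients are bounded. Let $h$ be
$\mathcal P\times\mathcal B(I)$-measurable, with $\int_0^\tau\|h\|_2^2\,dt<\infty$
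almost surely. We call $u$ a \emph{continuous solution} of \eqref{lin} if it is
adapted, almost surely continuous on $[0,\tau]\times[0,1]$ and zero at $x=0,1$, and
if for each $\phi\in C_c^\infty(I)$, almost surely
\begin{equation}\label{weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(u,\cL^*\phi)\,ds
+\sum_k\int_0^t(h\phi,\eta_k)\,dw^k_s,\qquad t\le\tau.
\end{equation}
The last term has quadratic variation $\int_0^t\|h\phi\|_2^2\,ds$. For such $h$,
every solution in $\fH(\tau)$ is a continuous solution, by Corollary \ref{embed}.

The next proof is the usual energy estimate for a negative part, applied after
mollification in $x$. Using a modulus of continuity to control the It\^o correction
of a mollified solution is a device familiar from \cite{MPS}. Here it makes the
correction vanish.

\begin{lemma}[Nonnegativity]\label{positive}
Let $u$ be a continuous solution of \eqref{lin}. If $u_0\ge0$, and $h=0$ wherever
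$u<0$, then $u\ge0$ almost surely.
\end{lemma}

\begin{proof}
Extend $u$ by zero to $x\in\bR$. Let $j$ be a smooth probability density supported
in $[-1,1]$, and let $j_\varepsilon=\varepsilon^{-1}j(\cdot/\varepsilon)$. For
$\ell>0$ and $0<\varepsilon<1/2$ put
$I_\varepsilon=(\varepsilon,1-\varepsilon)$ and
\begin{gather*}
v=j_\varepsilon*u,\qquad z=(v+\ell)^-,\\
\sigma=\tau\wedge\inf\Big\{t\le\tau:
\sup_{|y-y'|\le2\varepsilon}|u(t,y)-u(t,y')|\ge\ell\Big\}.
\end{gather*}
If $t<\sigma$ and $|y-x|\le\varepsilon$, then $|u(t,y)-v(t,x)|<\ell$. Hence, for
$t<\sigma$,
\begin{equation}\label{local}
z(t,x)>0\quad\Longrightarrow\quad
-z(t,x)-2\ell<u(t,y)<0\quad\text{for all }y\in[x-\varepsilon,x+\varepsilon].
\end{equation}
In particular, $z(t,\cdot)$ vanishes outside $I_\varepsilon$.

For $x\in I_\varepsilon$, equation \eqref{weak} with $\phi=j_\varepsilon(x-\cdot)$
reads
\[
dv=\big[(av_x+F)_x+G\big]dt+\sum_k\big(hj_\varepsilon(x-\cdot),\eta_k\big)\,dw^k_t,
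\]
where $G=j_\varepsilon*(\bar cu)$ and
\[
F(x)=\int\big[(a(y)-a(x))j_\varepsilon'(x-y)+\bar b(y)j_\varepsilon(x-y)\big]u(y)\,dy.
\]
Suppose that $t<\sigma$ and $z(t,x)>0$. By \eqref{local} and the hypothesis on $h$,
we have $hj_\varepsilon(x-\cdot)=0$. Also $|F|+|G|\le N(z+\ell)$ with $N$
independent of $\varepsilon$ and $\ell$, because $a$ is Lipschitz in $x$ and
$\int|yj_\varepsilon'(y)|\,dy$ does not depend on $\varepsilon$.

Apply the one-dimensional It\^o formula to $z^3$, which is a $C^2$ function of $v$.
The stochastic integral and the It\^o correction both vanish up to time $\sigma$,
so
\[
z^3(t,x)=-3\int_0^tz^2\big[(av_x+F)_x+G\big]\,ds,\qquad t\le\sigma.
\]
Both sides are continuous in $x$, so almost surely this holds for all
$x\in I_\varepsilon$ at once. Integrate over $I_\varepsilon$ and then by parts,
noting that $v_x=-z_x$ where $z>0$. Since $-2az_x^2+2z_xF\le F^2/(2\delta_0)$,
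\[
\int_{I_\varepsilon}z^3(t)\,dx
=3\int_0^t\!\!\int_{I_\varepsilon}z\big(-2az_x^2+2z_xF-zG\big)\,dx\,ds
\le N\int_0^t\!\!\int_{I_\varepsilon}(z^3+\ell^3)\,dx\,ds.
\]
By Gronwall's inequality, $\int_{I_\varepsilon}z^3(t)\,dx\le N\ell^3$ for
$t\le\sigma$. Almost every path of $u$ is uniformly continuous, so on it
$\sigma=\tau$ for all small $\varepsilon$. Letting $\varepsilon\to0$ and then
$\ell\to0$ along sequences gives $u^-=0$.
\end{proof}

We can now remove the weight from \eqref{linest}. The result extends the moment
bound of \cite[Theorem 1.2]{S}, for fixed $T$, to random coefficients.

\begin{lemma}\label{unweighted}
Let $6<q\le p$, $u_0\in U$, and let $h$ be bounded. Every continuous solution of
\eqref{lin} satisfies
\[
\bE\sup_{t\le\tau}\|u(t)\|_\infty^q\le N\|u_0\|_U^q+N\,\bE\int_0^\tau\|h\|_q^q\,dt,
\]
where $N$ does not depend on $u_0$ or $h$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the solution given by Lemma \ref{linear} for the data $(u_0,0)$.
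For small $\kappa'>0$ the triple $(\kappa',q,1+q/2)$ is admissible, and its space
$X$ is $L_{q,1}=L_q(I)$. Let $v$ be the solution given by Lemma \ref{linear} for
this triple and the data $(0,h)$. Both of $\pm(u-\bar u-v)$ are continuous
solutions with zero data, so $u=\bar u+v$ by Lemma \ref{positive}. Apply
\eqref{linest} to each summand, and use $q\le p$ for $\bar u$.
\end{proof}

\section{The Lipschitz case}

With these estimates, the equation
\begin{equation}\label{lip}
du=\cL u\,dt+\xi f(u)\,dB_t,\qquad u(0)=u_0\in U,
\end{equation}
can be handled like an ordinary stochastic differential equation.

\begin{theorem}\label{lipschitz}
(i) If $f:\bR\to\bR$ is locally Lipschitz, then \eqref{lip} has at most one
continuous solution on $[0,\tau]$.

(ii) If $f$ is Lipschitz and $f(0)=0$, then \eqref{lip} has a solution in $\fH(T)$.
\end{theorem}

\begin{proof}
(i) Given two solutions $u$ and $v$, put
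\[
\sigma_n=\tau\wedge\inf\{t\le\tau:\|u(t)\|_\infty+\|v(t)\|_\infty\ge n\},\qquad
D(t)=\bE\sup_{s\le t\wedge\sigma_n}\|u(s)-v(s)\|_\infty^p.
\]
Then $D\le n^p$. On $(0,\sigma_n]$ the function $h=\xi(f(u)-f(v))$ is bounded and
satisfies $|h|\le N_n|u-v|$. Lemma \ref{unweighted} with $q=p$, applied to $u-v$,
gives $D(t)\le N_n\int_0^tD(s)\,ds$. Hence $D=0$. Almost surely $\sigma_n=\tau$ for
large $n$, so $u=v$.

(ii) If $v\in\bX(T)$, then $\xi f(v)\in\bX(T)$. Let $\cR v\in\fH(T)\subset\bX(T)$
solve \eqref{lin} with $h=\xi f(v)$. Apply \eqref{linest} to $\cR v-\cR\tilde v$
with $\tau=s$, and integrate in $s$:
\[
\|\cR v-\cR\tilde v\|^p_{\bX(t)}\le N\int_0^t\|v-\tilde v\|^p_{\bX(s)}\,ds,
\qquad t\le T.
\]
By iteration, $\cR^n$ has Lipschitz constant at most $((NT)^n/n!)^{1/p}$ on
$\bX(T)$, which is less than $1$ for large $n$. So $\cR$ has a fixed point
$u=\cR u\in\fH(T)$.
\end{proof}

\section{The case $\lambda\in[0,1/2)$}

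The next lemma is the counterpart, for $\cL$, of the quadratic variation bound in
\cite[Lemma 4.1]{S}.

\begin{lemma}\label{energy}
Let $h$ be bounded, and let $u\ge0$ be a continuous solution of \eqref{lin} on
$[0,T]$ with $\bE\|u_0\|_1<\infty$. Then, for all $S>0$,
\[
P\Big(\int_0^T\|h\|_2^2\,dt\ge S\Big)\le N(\delta_0,K,T)\,S^{-1/2}\,\bE\|u_0\|_1.
\]
\end{lemma}

\begin{proof}
First, \eqref{weak} holds for every $\phi\in C^\infty[0,1]$ with
$\phi(0)=\phi(1)=0$. To see this, take $\chi_n\in C_c^\infty(I)$ with $\chi_n=1$ on
$\{\rho\ge1/n\}$ and $|\chi_n^{(i)}|\le Nn^i$ for $i=0,1,2$. As $|\phi|\le N\rho$,
we have $|\cL^*(\chi_n\phi)-\cL^*\phi|\le Nn1_{\{\rho\le1/n\}}$. The pairing of
this difference with $u$ tends to zero uniformly in $t$, because $u$ is continuous
and vanishes at the boundary. The other terms of \eqref{weak} converge by dominated
convergence and It\^o's isometry.

Now take $\phi_n=1-e^{-nx(1-x)}$, which increases to $1$ on $I$. With $y=n(1-2x)$,
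\[
\cL^*\phi_n=(-2na-ay^2-\bar by)(1-\phi_n)+\bar c\phi_n
\le\frac{\bar b^2}{4\delta_0}+|\bar c|\le\mu
\]
for a constant $\mu=\mu(\delta_0,K)$. Since $u\ge0$, equation \eqref{weak} yields
\[
0\le e^{-\mu t}(u(t),\phi_n)\le\|u_0\|_1+\mu\int_0^t(u,1-\phi_n)\,ds
+\sum_k\int_0^te^{-\mu s}(h\phi_n,\eta_k)\,dw^k_s.
\]
Letting $n\to\infty$, we find that the continuous martingale
\[
Z_t=\|u_0\|_1+\sum_k\int_0^te^{-\mu s}(h,\eta_k)\,dw^k_s
\]
is nonnegative. Its quadratic variation is
$\langle Z\rangle_t=\int_0^te^{-2\mu s}\|h\|_2^2\,ds$.

For $R>0$ let $\sigma=T\wedge\inf\{t\le T:Z_t\ge R\}$. Optional stopping gives
$P(\sigma<T)\le\bE Z_0/R$ and
\[
\bE\langle Z\rangle_\sigma=\bE\big[(Z_\sigma^2-Z_0^2)1_{\{Z_0<R\}}\big]
\le R\,\bE Z_\sigma=R\,\bE Z_0.
\]
Therefore $P(\langle Z\rangle_T\ge R^2)\le2\,\bE Z_0/R$. Choose
$R=e^{-\mu T}\sqrt S$.
\end{proof}

Assume now the hypotheses of Theorem \ref{mainthm}. For $m=1,2,\dots$ let
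$u_m\in\fH(m)$ be the solution of \eqref{lip} on $[0,m]$ with the Lipschitz
function $f_m(r)=(r^+\wedge m)^{1+\lambda}$, and put $h_m=\xi f_m(u_m)$. The
function $h_m$ is bounded and vanishes where $u_m<0$. Hence $u_m\ge0$ by Lemma
\ref{positive}. Also $\bE\|u_0\|_1<\infty$ by \eqref{sup}, so Lemma \ref{energy}
applies to $u_m$.

\begin{lemma}\label{noexplosion}
For every $T$,
$\displaystyle\lim_{m\to\infty}P\Big(\sup_{t\le T}\|u_m(t)\|_\infty\ge m\Big)=0$.
\end{lemma}

\begin{proof}
Since $4(1+\lambda)<6<p$, we can fix $q\in(6,p]$ such that
\[
\vartheta:=(1+\lambda)(q-2)/q<1.
\]
For $m\ge T$ and $S>0$ put
\[
\sigma=T\wedge\inf\Big\{t\le T:\int_0^t\|h_m\|_2^2\,ds\ge S\Big\},\qquad
Y=\sup_{t\le\sigma}\|u_m(t)\|_\infty.
\]
Up to time $\sigma$ we have $|h_m|\le KY^{1+\lambda}$, and so
$\int_0^\sigma\|h_m\|_q^q\,dt\le SK^{q-2}Y^{\vartheta q}$. By Lemma
\ref{unweighted} and Jensen's inequality,
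\[
\bE Y^q\le N+NS\,(\bE Y^q)^\vartheta,
\]
with $N$ independent of $m$ and $S$. The left side is finite by \eqref{sup}, and
$\vartheta<1$. It follows that $\bE Y^q\le N_S$, with $N_S$ independent of $m$. By
Lemma \ref{energy},
\[
P\Big(\sup_{t\le T}\|u_m(t)\|_\infty\ge m\Big)\le P(\sigma<T)+P(Y\ge m)
\le NS^{-1/2}+N_S\,m^{-q}.
\]
Let $m\to\infty$ and then $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\textbf{Step 1. Uniqueness.} Two solutions in
$\fH^{1/2-\kappa}_{p,\theta,loc}(\infty)$ are continuous solutions up to each time
of a common localizing sequence. They coincide by Theorem \ref{lipschitz}(i) with
$f(r)=|r|^{1+\lambda}$.

\textbf{Step 2. Existence and regularity.} Let
\[
\tau_m=m\wedge\inf\{t\le m:\|u_m(t)\|_\infty\ge m\}.
\]
On $(0,\tau_m]$ we have $0\le u_m\le m$, so $u_m$ solves \eqref{main} up to time
$\tau_m$. By Theorem \ref{lipschitz}(i), $u_m=u_{m+1}$ on
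$[0,\tau_m\wedge\tau_{m+1}]$. This forces $\tau_m\le\tau_{m+1}$, for otherwise at
time $\tau_{m+1}$ we would have both $\|u_{m+1}\|_\infty\ge m+1$ and
$\|u_m\|_\infty<m$. Lemma \ref{noexplosion} then shows that $\tau_m\uparrow\infty$
almost surely.

Set $u=u_m$ on $[0,\tau_m]$. This defines a nonnegative solution of \eqref{main}
that belongs to $\fH(\tau_m)$ for every $m$, and hence to
$\fH^{1/2-\kappa}_{p,\theta,loc}(\infty)$. The H\"older estimate follows from
\eqref{holder} with $\tau=\tau_m$, since almost surely every interval $[0,T]$ is
contained in some $[0,\tau_m]$.
\end{proof}

\end{document}
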